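\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\cost}{\ensuremath{\text{\footnotesize\textsf{COST}}}}
\newcommand{\Part}{\mathcal{P}}

\title{Online Facility Location with Deadlines\\ Has No Constant Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In facility location with deadlines, a request may wait until a known deadline, and a facility exists only at the instant it is opened.
Logarithmic competitive ratios are known, and it has been open whether a constant ratio is possible.
We show that it is not.
Every randomized algorithm has competitive ratio $\Omega(\sqrt{\log n})$ on $n$ requests, even on the line, and $\Omega(\frac{\log\Delta}{\log\log\Delta})$ on tree metrics of aspect ratio $\Delta$.
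For tree metrics and doubling metrics we give deterministic algorithms with ratios $O(\frac{\log n}{\log\log n})$ and $O(\frac{\log\Delta}{\log\log\Delta})$.
The optimal ratio on trees is therefore $\Theta(\frac{\log\Delta}{\log\log\Delta})$.

The $\Omega(\sqrt{\log n})$ bound extends to facility location with delay.
It also holds, with deadlines or delay, for Steiner tree on series-parallel graphs and for multicut on paths.
\end{abstract}

\section{Introduction}

A basic question about online algorithms is how much they gain from being allowed to wait.
When facility location requests must be served on arrival, the optimal competitive ratio is $\Theta(\frac{\log n}{\log\log n})$ in adversarial order~\cite{F08} and $O(1)$ in random order~\cite{M01}.
Lang~\cite{L18} showed that it is $\Theta(\frac{\log t}{\log\log t})$ when an adversary can hold back $t$ requests of a random-order stream.
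In the following two models of Azar and Touitou, it is the algorithm that holds requests back.

\begin{definition}[Facility location with deadlines,~\cite{AT19}]
Requests arrive over time at points of a known metric space.
Request $q$ arrives at time $a_q$ and announces a deadline $t_q\ge a_q$.
At any moment the algorithm may pay $f$ to open a facility and connect any pending requests to it, paying the distance for each.
The facility then disappears.
Each request $q$ must be connected during its lifetime $[a_q,t_q]$.
\end{definition}

\begin{definition}[Facility location with delay,~\cite{AT19}]
In place of a deadline, each request announces a continuous non-decreasing function of time.
The algorithm pays the value of this function at the moment the request is connected.
\end{definition}

\noindent
The classical lower bound does not apply to these models.
It reveals an optimal facility gradually, through requests that converge to its location.
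With deadlines, all requests that share an optimal facility are visible to the algorithm before any of them expires.
The best known ratios are logarithmic~\cite{AT20}, but to our knowledge no superconstant lower bound has been shown in any metric space.
This leaves the following question.

\begin{quotation}
\noindent
Does facility location with deadlines, or with delay, admit a constant-competitive algorithm?
\end{quotation}

\noindent
We answer in the negative for both models.
The lower bound allows randomization, unlimited computation, and full knowledge of each deadline or delay function on arrival.

\subsection{Our Contributions}

In Section~\ref{section:alg} we present a deterministic algorithm for deadlines in tree metrics and doubling metrics.
Its analysis follows the idea behind Lang's Theorem~1~\cite{L18}.
Around each optimal facility, consider $h$ distance scales separated by a factor $r$.
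Each scale costs $O(f)$ before the algorithm adapts to it, and the remaining requests pay $O(r)$ times their optimal connection cost.
Balancing $r$ against $h$ saves a $\log\log$ factor.
In the classical problem the waiting period ends when a nearby facility opens.
Our facilities disappear, so we record this progress on the pending requests.

In Section~\ref{section:lower} we prove the lower bound.
As in~\cite{F08,L18}, the metric is a tree with geometrically shrinking edges, in which one facility at a leaf serves an entire root-to-leaf path almost for free.
The new ingredient is a way to hide these paths from an algorithm that sees every deadline.
Section~\ref{section:other} applies the same input to two other network design problems.

Table~\ref{table:results} summarizes the results.
Our bounds for trees match as functions of $\Delta$.
We do not determine the exact dependence on $n$, and our algorithm does not cover delay or arbitrary metrics.

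\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c||c|c|}
\hline
Problem (with deadlines) & Upper Bound & Source & Lower Bound & Source\\ \hline
Facility location, any metric & $O(\log N)$ & \cite{AT20} & $\Omega(\sqrt{\log N})$ & $\star\star$\\ \hline
Facility location, line & $O(\frac{\log n}{\log\log n})$ & $\star\star$ & $\Omega(\sqrt{\log n})$ & $\star\star$\\ \hline
Facility location, trees & $O(\frac{\log\Delta}{\log\log\Delta})$ & $\star\star$ & $\Omega(\frac{\log\Delta}{\log\log\Delta})$ & $\star\star$\\ \hline
Steiner tree & $O(\log N)$ & \cite{AT20} & $\Omega(\sqrt{\log N})$ & $\star\star$\\ \hline
Multicut & $O(\log^2 N)$ & \cite{AT20} & $\Omega(\sqrt{\log N})$ & $\star\star$\\ \hline
\end{tabular}
\caption{Competitive ratios for $n$ requests, $N$ points and aspect ratio $\Delta$. New results are marked $\star\star$. The lower bounds also hold with delay.}
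\label{table:results}
\end{table}

\subsection{Prior Work}

\paragraph{Facility Location with Deadlines or Delay:}
Azar and Touitou first gave randomized $O(\log^2N)$-competitive algorithms using tree embeddings~\cite{AT19}.
They later gave a deterministic framework with ratio $O(\log N)$, which also yields bounds logarithmic in the number of requests and covers Steiner tree and multicut~\cite{AT20}.
For linear delay, Bienkowski, B\"ohm, Byrka and Marcinkowski~\cite{BBBM22} obtained $O(\frac{\log n}{\log\log n})$, and a constant ratio in a variant where facilities may also wait.
Our lower bound does not apply to linear delay.
Two devices in our algorithm come from this literature: spending a fixed budget on requests in deadline order~\cite{BFNT17,AT19}, and raising the level of requests that were passed over~\cite{AT20}.

\paragraph{Lower Bounds with Deadlines or Delay:}
Superconstant bounds are known for set cover and for problems that encode it, such as node-weighted and directed Steiner tree.
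These began at the square root of a logarithm~\cite{ACKT20,AT20}, and Touitou~\cite{T21} made them nearly logarithmic.
We borrow from these constructions the idea of reissuing long-lived requests so that early service is wasted.
They rely on specially designed set systems.
Our sets are only the root-to-leaf paths of a tree, all of the same cost, which is what allows us to realize them in a metric.

\section{Preliminaries}

We scale distances so that $f=1$.
An algorithm is $c$-competitive if, on every input fixed in advance, its expected cost is at most $c$ times the offline optimum.
The aspect ratio $\Delta$ is the diameter of the space divided by its smallest positive distance.
Our algorithm uses the sparse partitions of Jia et al.~\cite{JLNRS05}.

\begin{definition}
A metric space is $\lambda$-sparse if for every $\rho>0$ it has a partition into cells of diameter at most $\rho$ such that every ball of radius $\rho/\lambda$ meets at most $\lambda$ cells.
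We call this a partition at scale $\rho$.
\end{definition}

The next fact is standard.

\begin{fact}\label{fact:sparse}
Tree metrics are $12$-sparse. Metrics of doubling dimension $d$ are $2^{O(d)}$-sparse.
\end{fact}
\begin{proof}
Root the tree, regard its edges as continuous, and let $w=\rho/3$.
Label a point whose distance from the root lies in $[iw,(i+1)w)$ by $i$ and by its ancestor at distance $\max(0,(i-\frac12)w)$ from the root.
Points with equal labels are within $3w$ of each other.
A ball of radius $w/4$ meets at most two values of $i$.
Two of its points with the same $i$ have a common ancestor at distance at least $(i-\frac14)w$ from the root, and hence the same label.

In a doubling metric, take a maximal set of centers at pairwise distances greater than $\rho/2$ and assign each point to a center within $\rho/2$.
A ball of radius $\rho$ meets only cells whose centers are within $3\rho/2$ of its own, and there are $2^{O(d)}$ of these.
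\end{proof}

\section{Facility Location with Deadlines}\label{section:alg}

The algorithm has integer parameters $r\ge2$, $h\ge1$ and $m_0\ge1$.
For each level $j\in\{0,\ldots,h\}$, let $m_j=m_0r^j$ and let $\Part_j$ be a partition at scale $1/m_j$.
The partitions need not be nested.
We call the parameters \emph{valid} if both of the following hold:
\begin{enumerate}
\item $m_0=1$, or $\Part_0$ has a single cell.
\item $m_h\ge n$, or every cell of $\Part_h$ is a single point.
\end{enumerate}

Each request $q$ carries counters $\kappa_0(q),\ldots,\kappa_{h-1}(q)$, which are zero on arrival.
It is \emph{light} at level $j<h$ as long as $\kappa_j(q)<m_j$, and it is always light at level $h$.
The algorithm acts only when a pending request reaches its deadline.
At equal times, arrivals are processed first and then deadlines one at a time.

\begin{algorithm}
\caption{Executed when a pending request $q$ reaches its deadline}\label{alg:main}
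\begin{algorithmic}[1]
\State $j\gets$ the least level at which $q$ is light
\State $C\gets$ the cell of $\Part_j$ that contains $q$
\If{$(j,C)$ has had a service and $q$ was pending at the latest one}\label{line:test}
  \State declare the batch of that service \emph{confirmed}
  \For{each $w$ in that batch and each pending $u$ in the $\Part_{j+1}$-cell of $w$}
    \State $\kappa_j(u)\gets\kappa_j(u)+1$\label{line:count}
  \EndFor
\EndIf
\State open a facility at $q$ and connect $q$
\State $Q\gets$ the pending requests in $C$ that are light at level $j$
\If{$j<h$ and $|Q|>m_j$} keep in $Q$ only the $m_j$ earliest deadlines
\EndIf
\State connect $Q$ to the facility
\end{algorithmic}
\end{algorithm}

We call one execution a \emph{service} of $(j,C)$, with \emph{trigger} $q$ and \emph{batch} $Q$.
The service is \emph{fresh} if the test on Line~\ref{line:test} fails.
Let $c_j$ be the number of confirmed batches at level $j$.

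\begin{theorem}\label{thm:upper}
Run Algorithm~\ref{alg:main} with valid parameters in a $\lambda$-sparse metric.
If some solution opens $k$ facilities and has connection cost $A$, then the algorithm pays at most $10\lambda^2hk+5\lambda rA$.
\end{theorem}
\begin{proof}
A batch at level $j<h$ has at most $m_j$ requests, each within $1/m_j$ of the facility.
A batch at level $h$ also costs at most $1$, by validity.
So each service costs at most $2$.
Every service that is not fresh confirms one batch, and no batch is confirmed twice.
By Lemmas~\ref{lemma:top} and~\ref{lemma:fresh} there are thus at most $\lambda(k+A)+2\sum_jc_j$ services.
Lemma~\ref{lemma:confirmed} bounds the total cost by $(8\lambda^2h+2\lambda)k+(4\lambda r+2\lambda)A$, which gives the claim.
\end{proof}

It remains to prove the three lemmas.
Fix the solution in the theorem, call its facilities \emph{reference facilities}, and let $d^*(q)$ be the connection cost of $q$ in it.

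\begin{fact}\label{fact:confirmed}
When a batch at level $j$ is confirmed, we have $j<h$, the batch contains exactly $m_j$ requests, and all their deadlines are at most the current time.
\end{fact}
\begin{proof}
Counters never decrease, so the current trigger $q$ was pending and light at level $j$ when the batch was chosen.
It was left out only because $j<h$ and the batch was filled with deadlines no later than $t_q$.
\end{proof}

\begin{lemma}\label{lemma:top}
There are at most $\lambda(k+A)$ fresh services at level $0$.
\end{lemma}
\begin{proof}
A fresh trigger arrives after the previous service of its cell.
Hence the fresh triggers of one cell have disjoint lifetimes, and each reference facility serves at most one of them.
If $\Part_0$ has a single cell, we are done.
Otherwise $m_0=1$.
At most $\lambda A$ triggers have $d^*(q)>1/\lambda$.
Among the others, those of a given reference facility lie in at most $\lambda$ cells, so they number at most $\lambda k$ in total.
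\end{proof}

\begin{lemma}\label{lemma:fresh}
For $j\ge1$ there are at most $c_{j-1}$ fresh services at level $j$.
\end{lemma}
\begin{proof}
The trigger $q$ of a fresh service of $(j,C)$ has $\kappa_{j-1}(q)\ge m_{j-1}$.
So at least $m_{j-1}$ requests in $C$ had their level-$(j-1)$ batches confirmed while $q$ was pending.
These confirmations took place after the previous service of $(j,C)$, if any, and before the present one.
Different fresh services at level $j$ therefore account for disjoint sets of requests.
By Fact~\ref{fact:confirmed}, only $m_{j-1}c_{j-1}$ such requests exist.
\end{proof}

The last lemma takes the place of the waiting-time bound in~\cite{L18}: a reference facility can absorb only a constant number of confirmed batches at each scale.

\begin{lemma}\label{lemma:confirmed}
$\sum_{j<h}c_j\le2\lambda^2hk+\lambda rA$.
\end{lemma}
\begin{proof}
Fix $j<h$ and let $X_j$ be the set of $m_jc_j$ requests in confirmed batches at level $j$.
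Call $w\in X_j$ \emph{near} if $d^*(w)\le1/(\lambda m_{j+1})$.
The number of other requests in $X_j$ is at most $\lambda rm_j\sum_{w\in X_j}d^*(w)$.

Consider a reference facility opened at time $\tau$.
Its near requests lie in at most $\lambda$ cells $C\in\Part_j$ and at most $\lambda$ cells $C'\in\Part_{j+1}$.
Let $Z$ be the set of those in one intersection $C\cap C'$, and let $w\in Z$ belong to the last batch of $(j,C)$ that meets $Z$.
Suppose $w'\in Z$ belongs to an earlier batch.
That batch was confirmed before the batch of $w$ was chosen.
By Fact~\ref{fact:confirmed}, this happened at a time no earlier than $t_{w'}\ge\tau\ge a_w$.
So $w$ was pending then, and $w'$ incremented $\kappa_j(w)$ on Line~\ref{line:count}.
Since $w$ was still light when its batch was chosen, there are fewer than $m_j$ such $w'$.
Hence $|Z|<2m_j$.

Adding the two counts and dividing by $m_j$ gives $c_j\le2\lambda^2k+\lambda r\sum_{w\in X_j}d^*(w)$.
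The sets $X_j$ are disjoint, so summing over $j$ proves the lemma.
\end{proof}

\subsection{Application to Trees and Doubling Metrics}

\begin{corollary}
In tree metrics and in metrics of constant doubling dimension, facility location with deadlines has a deterministic $O(\frac{\log n}{\log\log n})$-competitive algorithm.
\end{corollary}
\begin{proof}
If $n$ is known, take $m_0=1$ and let $r=h$ be the least integer $r\ge2$ with $r^r\ge n$.
Then apply Theorem~\ref{thm:upper} and Fact~\ref{fact:sparse}.
Otherwise, split the requests in order of arrival into groups, the $i^\text{th}$ of size $2^{2^i}$, and run a separate copy of the algorithm on each.
No group has a larger optimum than the whole input.
The ratios $O(2^i/i)$ sum to a constant times the last one, for which $2^i=O(\log n)$.
\end{proof}

\paragraph{Remark on Aspect Ratio:}
In the same spaces, the ratio $O(\frac{\log\Delta}{\log\log\Delta})$ is attainable for any number of requests.
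Let $D$ be the diameter and set $m_0=\max(1,\lfloor1/D\rfloor)$.
If $D\le1$ then $1/m_0\ge D$, so we may take $\Part_0$ to be a single cell.
In every case $1/m_0\le2D$.
Choosing $r=h$ minimal with $r^r>2\Delta$ makes each cell of $\Part_h$ a single point, so the parameters are valid and Theorem~\ref{thm:upper} applies.

\section{Lower Bound}\label{section:lower}

The input keeps $h^2$ families of requests pending, with widely separated deadlines.
Each family is issued again and again, and only occasionally does time run on to its deadline.
The optimum knows which issues matter and serves them with facilities that are shared among $h$ depths of a tree.
An online algorithm can try to serve every issue promptly, but one facility reaches only $h$ of the families.
If it waits instead, it pays for each family separately.

\begin{theorem}\label{thm:lower}
For every integer $h\ge2$ there is an input distribution, with $2^{O(h^2)}$ requests on $2^{O(h^2)}$ points, showing that every randomized algorithm for facility location with deadlines has competitive ratio at least $h/90$.
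The points can be chosen on the real line, or in a tree metric of aspect ratio at most $(2h^2)^h$.
\end{theorem}

Taking $h$ as large as possible gives the bounds $\Omega(\sqrt{\log n})$, $\Omega(\sqrt{\log N})$ and $\Omega(\frac{\log\Delta}{\log\log\Delta})$.
By Yao's principle it suffices to consider deterministic algorithms.
We first describe the input in terms of abstract \emph{bursts}, each having a node, a release time and a deadline.
Bursts are turned into requests at the end of the section.
Throughout, let
\[
P=8h2^h,\qquad T=P^h,\qquad p=\frac1{4h},\qquad b_j=8\cdot2^{h-j}\quad(1\le j\le h).
\]

\paragraph{The Tree:}
A \emph{gadget} consists of $2^j$ nodes of \emph{type} $j$ for each $j\in\{1,\ldots,h\}$.
A node of type $j$ has weight $b_j$, so a gadget has total weight $P$.
The root has depth $0$ and weight $1$.
A node of weight $b$ at depth less than $h$ has as children the nodes of $b$ new gadgets.
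Thus depth $i\ge1$ consists of $P^{i-1}$ gadgets, and each node has at most $P^2$ children.
Let $V_{i,j}$ be the set of $2^jP^{i-1}$ nodes of depth $i$ and type $j$, and define its \emph{scale} as $s(i,j)=(i-1)h+j$.

\paragraph{The Clock:}
The adversary keeps an integer clock, initially $0$.
To \emph{advance at scale $s$} is to let time run to the next multiple of $B^s$.
Here $B$ is a fixed integer larger than the maximum possible number of advances, so no digit of the clock in base $B$ ever overflows.
A burst at a node of $V_{i,j}$ is released at a half-integer time, and its deadline is the next multiple of $B^{s(i,j)}$.
This deadline is reached during the first subsequent advance of scale at least $s(i,j)$.
If that advance has scale exactly $s(i,j)$, it stops at the deadline.

\paragraph{The Family of Inputs:}
A \emph{step}, or $0$-run, is an advance at scale $0$.
It takes the clock from some $t$ to $t+1$, and its \emph{midpoint} is $t+\frac12$.
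For $i\ge1$, an \emph{$i$-run} consists of $P$ consecutive $(i-1)$-runs, called its \emph{ticks}, together with the events described below.
The input is one $h$-run, so it has $T$ steps.

For each $j\in\{1,\ldots,h\}$, partition the ticks of an $i$-run into $h2^{h-j}$ intervals of $8\cdot2^j$ ticks, called \emph{$j$-blocks}.
Write $|W|$ for the number of ticks in a block $W$.
During the run some of its blocks become \emph{marked}.
The \emph{load} of $W$ is $\frac18\sum|W'|$, summed over the currently marked blocks $W'\subseteq W$ of the same run.
Each $j$-block $W$ of an $i$-run is treated as follows.
\begin{enumerate}
\item At the midpoint of the first step of $W$, a burst is released at every node of $V_{i,j}$.
\item When its last tick is complete, $W$ is \emph{examined}. Blocks that end together are examined from smallest to largest.
We call $W$ \emph{eligible} if its load is at most $|W|/4$ and fewer than $b_j/2$ of the $j$-blocks in this run have fired.
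\item If $W$ is eligible, it \emph{fires} with probability $p$, using a fresh coin.
Firing advances the clock at scale $s(i,j)$ and marks $W$ and all smaller blocks of the run that end with $W$.
\end{enumerate}
After its last examination, the run advances the clock at scale $s(i,h)$ and marks all blocks that end with the run.

For each pair $(i,j)$ the input contains $P^{h-i}\cdot h2^{h-j}\cdot2^jP^{i-1}=T/8$ bursts.
The total number of bursts is therefore $M=h^2T/8$.

\paragraph{The Offline Schedule:}
The eligibility rule ensures that one leaf per step suffices for all bursts.

\begin{lemma}\label{lemma:load}
At the end of a run, each of its blocks $W$ has load at most $|W|$, and at most $b_j$ of its $j$-blocks are marked.
\end{lemma}
\begin{proof}
The blocks inside $W$ that end with $W$ have sizes $|W|,|W|/2,\ldots$, so together they contribute less than $|W|/4$ to its load.
We show by induction on size that the load is at most $|W|/2$ just after $W$ is examined.
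Just before, the load of a $1$-block is zero.
The load of a larger block is the sum of the loads of its two halves, and neither has changed since its own examination.
So the claim holds if $W$ does not fire.
If it fires, its load was at most $|W|/4$ and grows by less than $|W|/4$.
Afterwards, the only blocks inside $W$ that can become marked are those ending with $W$.
The final load is thus at most $3|W|/4$.

A $j$-block is marked only by the end of the run or by the firing of a $j'$-block with $j'\ge j$, and each such event marks one $j$-block.
Their number is at most $1+\sum_{j'=j}^hb_{j'}/2\le b_j$.
\end{proof}

\begin{lemma}\label{lemma:schedule}
For every outcome of the coins, a leaf can be assigned to each step so that the following holds.
For every burst at a node $v$, some step is assigned a leaf in the subtree of $v$ and has its midpoint in the lifetime of the burst, at least $\frac12$ before the deadline.
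\end{lemma}
\begin{proof}
Consider one run.
We first map its $P$ ticks to the nodes of a gadget so that each node of type $j$ receives exactly $b_j$ ticks, including one in every marked $j$-block.
Go through the marked blocks from smallest to largest.
A marked $j$-block $W$ gives one of its unused ticks to each of the $2^j=|W|/8$ nodes of type $j$.
Enough unused ticks exist because the load of $W$ is at most $|W|$.
By Lemma~\ref{lemma:load}, no node has now received more ticks than its weight.
The weights sum to $P$, so the remaining ticks can be distributed to give equality.

Next we assign to each step a node of depth $i$, by induction on $i$, so that in every $i$-run each such node gets as many steps as its weight.
For $i=0$ we assign the root.
In each tick of an $i$-run, a node of depth $i-1$ and weight $b$ has $b$ steps, and it passes one to each of its $b$ gadgets.
Every gadget of depth $i$ thereby receives one step per tick, and it hands that step to the node given by the map for this run.
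This maintains the invariant, and at depth $h$ it defines the leaves.

Finally, consider a burst released at $v\in V_{i,j}$ by a block $W$.
Let $W'$ be the first marked $j$-block of the same run that is equal to or later than $W$.
It exists because the last $j$-block is marked.
Within the run, any advance of scale at least $s(i,j)$ occurs at the end of a $j$-block and marks it.
So the deadline is not reached until after the last step of $W'$.
Some step of $W'$ is assigned to $v$, and this step has the required properties.
\end{proof}

\paragraph{The Algorithm's Expected Cost:}
We now show that the eligibility rule does not weaken the adversary much.

\begin{lemma}\label{lemma:eligible}
Every block is eligible with probability at least $\frac12$.
\end{lemma}
\begin{proof}
When a $j$-block $W$ is examined, its load comes from firings of smaller blocks $W'\subset W$.
Each fires with probability at most $p$ and contributes less than $|W'|/4$.
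The expected load is at most $hp|W|/4=|W|/16$, so it exceeds $|W|/4$ with probability at most $\frac14$ by Markov's inequality.
The expected number of $j$-blocks that fire in the run is at most $ph2^{h-j}=b_j/32$, so it reaches $b_j/2$ with probability at most $\frac1{16}$.
\end{proof}

\begin{definition}
A deterministic online algorithm has a \emph{$\gamma$-charging} if, separately for each depth $i\ge1$, every unit of its cost can be charged to at most one node of depth $i$ so that the node of each burst is charged at least $\gamma$ during the lifetime of that burst.
Each charge is made when the cost is incurred and depends only on the input released up to that time.
\end{definition}

\begin{lemma}\label{lemma:cost}
An algorithm with a $\gamma$-charging satisfies $E[\cost]\ge\gamma hT/80$.
\end{lemma}
\begin{proof}
Assume that $E[\cost]$ is finite.
For a burst at $v$ released by a block $W$, let $y(W,v)$ be the amount charged to $v$ from the release up to and including the time at which $W$ is examined.
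For a fixed $v$ these time intervals are disjoint.
Since there are $h$ depths,
\[
\sum_{W,v}y(W,v)\le h\cdot\cost .
\]

Suppose $W$ fires.
No earlier advance since the start of $W$ had a scale as large as this one, so the clock moves exactly to the deadline of the bursts of $W$.
Their nodes all have the same depth.
Hence the algorithm pays at least
\[
u(W)=\sum_v\max\big(0,\gamma-y(W,v)\big)
\]
during this advance, not counting its initial instant.
Distinct firings occupy disjoint time intervals, so $\cost\ge\sum_{W\text{ fires}}u(W)$.

Both $u(W)$ and the eligibility of $W$ are determined by coins flipped before the coin of $W$.
Using Lemma~\ref{lemma:eligible}, we obtain
\[
E[\cost]\ \ge\ p\,E\Big[\sum_{W\text{ eligible}}u(W)\Big]
\ \ge\ p\Big(\frac{\gamma M}2-h\,E[\cost]\Big)
\ =\ \frac{\gamma hT}{64}-\frac{E[\cost]}4 .
\]
Rearranging gives the claim.
\end{proof}

\paragraph{The Metric Space:}
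For a suitable integer $R$, we place the nodes so that for every $i\ge1$:
\begin{enumerate}
\item[(a)] distinct nodes of depth $i$ are at distance at least $2R^{-i}$;
\item[(b)] a node of depth $i$ is within distance $R^{-i}/h^2$ of all its descendants.
\end{enumerate}
For the tree metric, let $R=2h^2$ and give length $R^{-i}$ to the edge above each node of depth $i$.
Then (a) is immediate, and (b) holds because $\sum_{l>i}R^{-l}\le2R^{-i-1}$.
The aspect ratio is at most $4R^{h-1}\le R^h$.

For the line, let $R=4h^2P^2$ and put the $\ell^\text{th}$ child of a node of depth $i$ at distance $2\ell R^{-i-1}$ to its right.
Since $\ell\le P^2$, all descendants lie within $4P^2R^{-i-1}=R^{-i}/h^2$, which is (b).
Property (a) is clear for siblings.
Two other nodes of depth $i$ descend from distinct siblings at some depth $l<i$, so by (b) their distance is at least $2R^{-l}(1-1/h^2)\ge2R^{-i}$.

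A burst at a node of depth $i$ consists of $R^i$ requests at that point.
In both spaces there are at most $2T$ points and $MR^h$ requests, and both numbers are $2^{O(h^2)}$.

\paragraph{The Competitive Ratio:}
Offline, we open one facility at the midpoint of each step, at the leaf given by Lemma~\ref{lemma:schedule}.
By (b), each burst can then be connected for at most $1/h^2$.
The optimum is therefore at most $T+M/h^2=9T/8$.

Now take any deterministic online algorithm and fix a depth $i$.
Charge the opening cost of a facility to the node of depth $i$ at distance less than $R^{-i}$ from it, if there is one.
This node is unique by (a).
Charge the connection cost of a request issued at a node of depth $i$ to that node.
During the lifetime of a burst at $v$, either a facility is charged to $v$, or each of its $R^i$ requests pays at least $R^{-i}$.
So this is a $1$-charging, and Lemma~\ref{lemma:cost} gives $E[\cost]\ge hT/80$.
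The ratio is at least $\frac{hT/80}{9T/8}=h/90$, which proves Theorem~\ref{thm:lower}. \qed

\subsection{Extension to Other Problems}\label{section:other}

In the network design problems of~\cite{AT20}, the algorithm is given a graph with edge costs.
At any moment it may \emph{transmit} a set of edges, paying their total cost each time.
In Steiner tree, a request is a vertex, and it is served by a transmission that connects it to a fixed source.
In multicut, a request is a pair of vertices, and it is served by a transmission whose removal from the graph separates them.

\begin{theorem}
With deadlines or with delay, every randomized algorithm has competitive ratio $\Omega(\sqrt{\log N})$ for each of the following: facility location on the line, Steiner tree on series-parallel graphs, and multicut on paths.
Here $N$ bounds both the number of points and the number of requests, and all edges have the same cost.
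\end{theorem}
\begin{proof}
We use the same bursts.
Each instance below has size $2^{O(h^2)}$.

\emph{Multicut.}
Take a path whose unit-cost edges are the leaves of the tree in left-to-right order.
A burst at $v$ is one request to separate the ends of the subpath formed by the leaves in the subtree of $v$.
By Lemma~\ref{lemma:schedule}, the optimum is at most $T$.
Charging each transmitted edge to its ancestor at each depth gives a $1$-charging, so the ratio is at least $h/80$.

\emph{Steiner tree.}
We use a variant of the diamond graphs of Imase and Waxman~\cite{IW91}.
Associate with the root a single edge of length $1$, one end of which is the source.
For a node $v$ of depth $i\ge1$, obtain a path $\pi_v$ from the path of its parent by inserting a new vertex in the middle of every edge.
Let $Y_v$ be the set of these $2^{i-1}$ new vertices.
The graph is the union of the edge-disjoint paths $\pi_w$ over all leaves $w$.
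It is series-parallel, and every edge has length $2^{-h}$.
A burst at $v$ requests all of $Y_v$.
The path $\pi_w$ has length $1$ and contains $Y_v$ for every non-root ancestor $v$ of $w$, including $w$ itself.
By Lemma~\ref{lemma:schedule}, the optimum is at most $T$.

Charge each transmitted edge of $\pi_w$ to the ancestor of $w$ at each depth.
For $x\in Y_v$, consider the edges that arise from the two edges of $\pi_v$ at $x$, in the paths of the leaves in the subtree of $v$.
They meet the rest of the graph only at the two neighbors of $x$ on $\pi_v$, and each neighbor is at distance $2^{-i}$ from $x$.
Serving $x$ therefore requires length at least $2^{-i}$ among these edges.
These edge sets are disjoint for distinct $x\in Y_v$, and all of them are charged to $v$.
This is a $\frac12$-charging, so the ratio is at least $h/160$.

\emph{Delay.}
In any of the three problems, replace a deadline $t$ by a delay function that is zero until $t-\frac12$ and then grows with slope $2$.
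The offline schedule of Lemma~\ref{lemma:schedule} pays no delay.
Charge the delay of a request, as it accrues, to the node of its burst.
If some request of a burst is still pending after time $t$, its node has been charged at least $1$ by time $t$.
Otherwise the earlier argument applies.
So the chargings remain valid.
\end{proof}

\section{Discussion}

On tree metrics, the optimal ratio with deadlines has the same dependence on the aspect ratio as in classical online facility location~\cite{F08,L18}.
The two lower bounds differ in size.
The classical one obtains ratio $\Omega(h)$ from $h^{O(h)}$ requests, because the algorithm cannot see where the next request will appear.
Ours shows the algorithm its requests in advance and hides only which of $h$ deadlines at each depth will matter.
This takes $h$ groups of geometrically growing size at each of $h$ depths, and hence $2^{\Theta(h^2)}$ points.

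\paragraph{Open Question:}
On the line and on trees, the optimal ratio for $n$ requests with deadlines now lies between $\Omega(\sqrt{\log n})$ and $O(\frac{\log n}{\log\log n})$.
Is there an $O(\sqrt{\log n})$-competitive algorithm, or can the optimal facilities be hidden with fewer requests?

\end{document}
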